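\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\Gamma}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\GSpin}{{\rm GSpin}}
\newcommand{\crk}{{\rm corank}}

\begin{document}

\title{The weights of vector-valued orthogonal modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F55, 11F70, 11F72}

\begin{abstract}
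For every lattice $L$ of signature $(2,n)$ with $n\geq 3$, we determine the non-scalar weights $(\lambda,k)$ in which some finite-index subgroup of ${\rm O}^+(L)$ has a nonzero modular form. The condition is the unitarity bound $k\geq n+\lambda_1-\crk(\lambda)-1$, with one exception: when $\crk(\lambda)=n/2$, the smallest of these weights occurs if and only if $L_{\Q}$ comes from a Hermitian form over an imaginary quadratic field. The same condition describes the weights of square integrable forms. This gives the optimal form of both vanishing theorems of Ma, for each lattice and each $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

One of the first questions about a class of modular forms is which weights occur. For orthogonal groups of signature $(2,n)$, the vector-valued theory was built by Ma \cite{Ma1}, with two vanishing theorems in small weight as its main applications. The purpose of this paper is to replace these theorems by a necessary and sufficient condition.

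Let $L$ be a lattice of signature $(2,n)$ with $n\geq3$, and $\G$ a finite-index subgroup of ${\rm O}^+(L)$. A weight is a pair $(\lambda,k)$, where $\lambda$ is a partition labelling an irreducible representation of ${\rm O}(n,\C)$ and $k$ is an integer. We write $M_{\lambda,k}(\G)\supset S_{\lambda,k}(\G)$ for the spaces of modular forms and cusp forms, and always assume $\lambda\ne1,\det$. Let $\bar\lambda$ be the associated highest weight for $\SO(n,\C)$, and $\crk(\lambda)\leq n/2$ the number of its entries equal to $\lambda_1$. We put
\[
k(\lambda)=n+\lambda_1-\crk(\lambda)-1 .
\]
This is the unitarity bound for the corresponding highest weight module. Ma proved that $M_{\lambda,k}(\G)=0$ if $L$ has Witt index $2$ and $k<\lambda_1+n/2-1$, or if $k<n-|\bar\lambda|-1$. He also proved that square integrable forms vanish if $k<k(\lambda)$ (\cite{Ma1} Theorems 9.1 and 11.1).

We call $L$ \textit{Hermitian} if $L_{\Q}$ is the quadratic space underlying a Hermitian space over an imaginary quadratic field. We put
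\[
k_L(\lambda)=
\begin{cases}
k(\lambda)+1 & \text{if $\crk(\lambda)=n/2$ and $L$ is not Hermitian,}\\
k(\lambda) & \text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{main}
Let $n\geq 3$ and $\lambda\ne1,\det$. The following are equivalent.
\begin{enumerate}
\item $M_{\lambda,k}(\G)\ne0$ for some finite-index subgroup $\G$ of ${\rm O}^+(L)$.
\item Some such $\G$ has a nonzero square integrable modular form of weight $(\lambda,k)$.
\item $k\geq k_L(\lambda)$.
\end{enumerate}
\end{theorem}

The Hermitian condition is explicit (Lemma \ref{herm}). When $n\equiv2$ mod $4$, it says that $\det L$ is a square. When $n\equiv0$ mod $4$, it says that $L_{\Q_p}$ is split for every prime $p$ that splits in $\Q(\sqrt{-\det L})$.

\begin{example}
For $\lambda=(d)$ the smallest weight is $k=n+d-2$, for every $L$. For $n=6$ and $\lambda=(d,d,d)$, it is $d+2$ when $L=2U\oplus D_4$, but $d+3$ when $L=2U\oplus A_4$.
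\end{example}

The closest earlier existence result is due to Horinaga and Ma \cite{HM}. They use Arthur's multiplicity formula to construct holomorphic differential forms, which have weight $(\wedge^{k},k)$, in many degrees $k$, for one lattice in each dimension $n\equiv1,3$ mod $8$ with $n\geq25$. They work with the full modular group, whereas we do not control $\G$. On the other hand, Theorem \ref{main} covers all weights and all lattices, and its proof uses neither Arthur's classification nor the weighted fundamental lemma. In small dimension, forms of small weight can also be obtained from theta series through the accidental isomorphisms (cf.~\cite{An}, \cite{We1}).

The proof has three parts.

\subsection*{Square integrability (\S\ref{sec: L2})}
We show that a non-cuspidal form is square integrable exactly when $k<n+\lambda_1-1$. This fills the range left open in \cite{Ma1} Theorem 10.1 and gives $M_{\lambda,k}(\G)=0$ for $k<k(\lambda)$. This part is short, and follows the strategy of Weissauer \cite{We1} and Ma. For differential forms, square integrability was proved in \cite{Ma2} by Hodge theory.

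\subsection*{Singular weight (\S\ref{sec: sing} -- \S\ref{sec: Eis})}
The core of the paper is the case
\[
n=2m,\qquad \lambda=(d^m),\qquad k=k(\lambda)=d+m-1 ,
\]
which we call the \textit{singular weight}. Here the Fourier expansions are supported on isotropic vectors. As in Howe's theory of low rank \cite{Ho}, this constrains the $p$-adic components, and we deduce that $L$ must be Hermitian. Conversely, when $L$ is Hermitian, we lift a character of a definite unitary group to a definite orthogonal group. The method is a trace formula twisted by a character, as in \cite{LL} and \cite{Ka}, and the lift has a parameter of the shape familiar from Ikeda's lifting \cite{Ik}. A residue of an Eisenstein series then gives a form of singular weight (cf.~\cite{We2} for holomorphic residues in the Siegel case).

\subsection*{Witt operators (\S\ref{sec: Witt})}
Every other weight is reached by restricting a form of singular weight from a larger lattice. The same method gives $S_{\lambda,k}(\G)\ne0$ for some $\G$ whenever $k\geq k(\lambda)+2$. We do not decide in general whether cusp forms exist in the two weights $k(\lambda)$ and $k(\lambda)+1$.

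\subsection*{Notations}
We follow \cite{Ma1}. Since we may shrink $\G$, we assume $\G<\SO^+(L)$ and label the automorphic vector bundles $\E_{\rho,k}$ on the domain $\D$ by highest weights $\rho$ of $\SO(n,\C)$. The bundle $\E_{\lambda,k}$ is either $\E_{\bar\lambda,k}$ or $\E_{\bar\lambda,k}\oplus\E_{\bar\lambda^\dag,k}$, where $\dag$ changes the sign of the last entry when $n$ is even, and is the identity when $n$ is odd. We write $(d^m)_\pm=(d,\cdots,d,\pm d)$, always with $d\geq1$.

Let $K\simeq\SO(n,\R)\times\SO(2,\R)$ be the stabilizer of a point $o\in\D$, and $\pp_+\oplus\pp_-$ the complexified tangent space at $o$. A vector in a representation is \textit{holomorphic of weight} $(\rho,k)$ if it is killed by $\pp_-$ and generates the irreducible $K$-module dual to $(\rho,k)$. A section $f$ lifts to the function $\tilde f(g)=g^{-1}f(go)$ on $\SO^+(L_{\R})$. The holomorphic vectors among functions on this group are the components of the lifts of holomorphic sections (cf.~\cite{Ma1} \S11.1).

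\section{Square integrability}\label{sec: L2}

In this section we determine which modular forms are square integrable.

\subsection{Cusps}\label{ssec: cusp}
Let $I=\langle e_1\rangle$ be a rational isotropic line. The Eichler transvections $E_{v\otimes e_1}$ form the quadratic space $U(I)=(I^\perp/I)\otimes I$. In the $I$-trivialization, a modular form is a function $f=\sum_l a(l)q^l$ on a tube domain in $U(I)_{\C}$, with values in a space $V(I)_{\rho,k}$. The indices $l$ lie in the closure of the positive cone $\mathcal C_I$, and $a(0)=0$ if $\rho\ne0$ (\cite{Ma1} \S3.4).

For an isotropic plane $J=\langle e_1,e_2\rangle$, we choose dual isotropic vectors $f_1,f_2$ and write
\[
L_{\Q}=\langle e_1,f_1\rangle\oplus\langle e_2,f_2\rangle\oplus V(J).
\]
The stabilizer $P_J$ of $J$ has Levi factor $\GL(J)\times\SO(V(J))$. Its unipotent radical $W(J)$ is the Heisenberg group generated by the $E_{v\otimes e_i}$ with $v\in V(J)$. Its center $U(J)$ is the line in $U(I)$ spanned by $v_J=e_2\otimes e_1$. With $l_J=f_2\otimes e_1$, we have coordinates $\tau l_J+z+wv_J$ on the tube domain. Let $V(I)^U_{\rho,k}$ be the subspace fixed by the $E_{v\otimes e_2}$, $v\in V(J)$. For $\rho\ne0$, the part of the Fourier expansion with $l\in\Q v_J$ is a cusp form $\Phi_Jf(\tau)$ of weight $k+\rho_1$ with values in $V(I)^U_{\rho,k}$ (\cite{Ma1} Theorem 6.1).

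\begin{lemma}\label{inv}
The $W(J)_{\R}$-invariant holomorphic sections of $\E_{\rho,k}$ are the holomorphic functions of $\tau$ with values in $V(I)^U_{\rho,k}$. They transform with weight $k+\rho_1$ under $\SL(J_{\R})$ and with highest weight $(\rho_2,\rho_3,\cdots)$ under $\SO(V(J)_{\R})$. Their lifts satisfy $\tilde f(ag)=a^{k-\rho_1}\tilde f(g)$ for scalars $a>0$ in $\GL(J_{\R})$.
\end{lemma}

\begin{proof}
The group $W(J)\cap U(I)$ acts by translations in $(z,w)$. The remaining generators $E_{v\otimes e_2}$ fix $\tau$ and act naturally on the values. This proves the first assertion. The weights are computed in \cite{Ma1} \S6.1 and \S6.2. The scalar $a$ fixes $\tau$ and acts on $V(I)^U_{\rho,k}$ by $a^{\rho_1-k}$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{L2}
Let $\rho\ne0$. A modular form $f$ of weight $(\rho,k)$ is square integrable if and only if $f$ is a cusp form or $k<n+\rho_1-1$.
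\end{theorem}

\begin{proof}
Cusp forms are square integrable, and every form is cuspidal if $L$ has Witt index $\leq1$. Otherwise $\G\backslash\D$ is covered, with bounded multiplicity, by finitely many Siegel sets attached to flags $I\subset J$. Such a set consists of the points
\[
Z=x\cdot\sqrt{-1}(y_1l_J+y_2v_J),\qquad y_1\geq c,\quad y_2\geq cy_1,
\]
where $c>0$ and $x$ runs over a compact subset of the unipotent radical of the stabilizer of the flag. The invariant volume is $y_1^{-2}y_2^{-n}\,dx\,dy_1dy_2$. By the formulas in \cite{Ma1} \S10.2, the Petersson metric grows at most polynomially in $y_2$. On $V(I)^U_{\rho,k}$ it is $(y_1y_2)^k(y_1/y_2)^{\rho_1}$ times a constant metric.

In the series $f-\Phi_Jf$, the numbers $(l,v_J)$ have a positive lower bound. The sum of the absolute values of its terms at $Z-\sqrt{-1}y_2v_J/2$ is bounded, because the imaginary part of this point stays in the sum of $\overline{\mathcal C_I}$ and a compact subset of $\mathcal C_I$. Hence $f-\Phi_Jf=O(e^{-\varepsilon y_2})$ for some $\varepsilon>0$. So $f$ is square integrable on the Siegel set if and only if
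\[
\int|\Phi_Jf(\tau)|^2\,y_1^{k+\rho_1-2}\,y_2^{k-\rho_1-n}\,dx\,dy_1dy_2<\infty .
\]
The cusp form $\Phi_Jf$ decays exponentially in ${\rm Im}(\tau)=y_1$. Thus the integral converges exactly when $\Phi_Jf=0$ or $k-\rho_1-n<-1$.
\end{proof}

Since $k(\lambda)<n+\lambda_1-1$, Theorem 11.1 of \cite{Ma1} now gives the following.

\begin{corollary}\label{vanish}
If $k<k(\lambda)$, then $M_{\lambda,k}(\G)=0$.
\end{corollary}

\section{Vanishing theorem in singular weight}\label{sec: sing}

In this section $n=2m\geq4$. Our goal is the following.

\begin{theorem}\label{obstruction}
If there is a nonzero modular form of weight $((d^m)_\pm,\,d+m-1)$ for some $\G$, then $L$ is Hermitian.
\end{theorem}

\subsection{Hermitian lattices}
Let $\delta_L$ be the square class of $(-1)^{m+1}\det L$. Note that $\det L>0$.

\begin{lemma}\label{herm}
If $m$ is odd, $L$ is Hermitian if and only if $\delta_L=1$. If $m$ is even, $L$ is Hermitian if and only if $L_{\Q_p}$ is split for every prime $p$ that splits in $\Q(\sqrt{\delta_L})$.
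\end{lemma}

\begin{proof}
Let $E=\Q(\sqrt{-D})$ with $D>0$. The space $L_{\Q}$ is Hermitian over $E$ if and only if it is a multiple $\langle1,D\rangle\otimes q$ of the norm form. This implies
\begin{equation}\label{hermcond}
\text{$L_E$ is split and $\delta_L=(-D)^{m+1}$.}
\end{equation}
Conversely, assume \eqref{hermcond}. The first condition shows that the anisotropic kernel of $L_{\Q}$ is a multiple of $\langle1,D\rangle$ (\cite{Sc} Chapter 2, \S5). The second then shows that the Witt index is even. Since $2U_{\Q}\simeq\langle1,D\rangle\otimes\langle1,-1\rangle$, the space $L_{\Q}$ is Hermitian over $E$.

By the Hasse--Minkowski theorem, \eqref{hermcond} can be tested locally. If $\delta_L$ is not a square in $\Q_p$, the anisotropic kernel of $L_{\Q_p}$ is binary and splits over $\Q_p(\sqrt{\delta_L})$. Otherwise it is zero or the quaternion norm form, which splits over every quadratic extension. For $m$ even we must take $E=\Q(\sqrt{\delta_L})$, and the assertion follows. For $m$ odd and $\delta_L=1$, we take any $E$ in which the primes with $L_{\Q_p}$ non-split do not split.
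\end{proof}

\subsection{Fourier expansion}

\begin{lemma}\label{support}
If $f=\sum a(l)q^l$ has weight $((d^m)_\pm,\,d+m-1)$, then $a(l)=0$ whenever $(l,l)\ne0$.
\end{lemma}

\begin{proof}
Let $X_0$ be the span of the components of $\tilde f$, and $X={\rm Sym}(\pp_+)X_0$ the module it generates. By Theorem \ref{L2}, $X$ is unitary. On the $K$-type dual to $(\rho,k)$, the Casimir operator is
\[
c(\rho,k)-\sum_jY_j^*Y_j,\qquad c(\rho,k)=k(k-n)+\sum_i\rho_i(\rho_i+n-2i),
\]
for a suitable basis $(Y_j)$ of $\pp_-$. Let $X_1\subset\pp_+\otimes X_0$ be the component in which the last entry $\pm d$ is replaced by $\pm(d-1)$. Passing from $X_0$ to $X_1$ changes $c$ by $(2k+1-n)-(2d-1)=0$. Hence the image of $X_1$ in $X$ is killed by $\pp_-$. It is therefore orthogonal to $\pp_+X_0$, and so it is zero.

Thus $X$ is a quotient of the cokernel of ${\rm Sym}(\pp_+)\otimes X_1\to{\rm Sym}(\pp_+)\otimes X_0$. The non-isotropic points of $\pp_+^\vee$ form one dense $K_{\C}$-orbit. At such a point, this map is therefore a nonzero $\SO(2m-1)$-map $X_1\to X_0$. It is surjective, because $X_0$ is irreducible under $\SO(2m-1)$. By the Nullstellensatz, a power $Q^N$ of the invariant quadric $Q\in{\rm Sym}^2\pp_+$ kills $X$.

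The annihilator of $X$ is stable under the adjoint action of $\SO(L_{\C})$, under which $\pp_+$ is conjugate to ${\rm Lie}\,U(I)_{\C}$. So the $N$-th power of the Laplacian of $U(I)$ kills $X$, as do all its conjugates. It therefore kills $\tilde f$ also when it acts by left differentiation. This means $(l,l)^Na(l)=0$.
\end{proof}

\subsection{Singular representations}
Let $V$ be a non-split quadratic space over $\Q_p$ of dimension $2m+2$ and Witt index $r\geq1$. In this subsection we allow $m=1$. Let $\chi_V$ be the quadratic character attached to $(-1)^{m+1}\det V$. We use the notation of \S\ref{ssec: cusp} for $V$. A nontrivial additive character $\psi$ gives characters $\psi_l=\psi((l,\cdot))$ of $U(I)$. We call a smooth representation $\Pi$ of $\Spin(V)$ \textit{singular} if the coinvariants $\Pi_{U(I),\psi_l}$ vanish for all non-isotropic $l$. This does not depend on $I$, and it passes to subquotients. When $r\geq2$, let $h$ be the coroot for which $h(a)$ acts on $J$ by the scalar $a$.

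\begin{lemma}\label{singrep}
Let $\Pi$ be singular.
\begin{enumerate}
\item If $r=1$, then $\Spin(V)$ acts trivially on $\Pi$.
\item If $r\geq2$, then $\Pi_{U(I)}$ is a singular representation of $\Spin(I^\perp/I)$.
\item If $r\geq2$, then $\Pi_{U(I),\psi_{v_J}}$ is the space of Whittaker coinvariants of the $\SL(J)$-module $\Pi_{W(J)}$, and $h(a)$ acts on it by $\chi_V(a)|a|^{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that a smooth representation of a $\Q_p$-vector space is zero if all its twisted coinvariants are zero, and is trivial if this holds for all nontrivial characters.

(1) Every $l\ne0$ is non-isotropic. So the groups $U(I)$ act trivially, and they generate $\Spin(V)$.

(2) Let $l\in V(J)$ be non-isotropic. The corresponding coinvariants of $\Pi_{U(I)}$ are a quotient of $\Pi_{U',\psi_{l\otimes e_2}}$, where $U'=(V(J)\oplus\langle e_1\rangle)\otimes e_2$. The extensions of this character from $U'$ to $U(\langle e_2\rangle)$ are given by the vectors $l+te_1$, which are all non-isotropic. Hence $\Pi_{U',\psi_{l\otimes e_2}}=0$.

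(3) Put $J'=\langle e_1,f_2\rangle$. Then $U(J')$ is a unipotent subgroup of $\SL(J)$, while $U(J)$ and $h$ give a Borel subgroup of $\SL(J')$. By the Stone--von Neumann theorem, $\Pi_{U(J'),\psi}$ is the tensor product of the Weil representation of $\SL(J')\ltimes W(J')$ on Schwartz functions on $V(J)$ and a smooth representation $\Pi'$ of $\SL(J')$. The coinvariants of the Weil representation under $V(J)\otimes e_1$ form a line, given by evaluation at $0$. On this line $U(J)$ acts trivially and $h(a)$ acts by $\chi_V(a)|a|^{m-1}$. Hence the coinvariants of $\Pi$ for $l=v_J+tl_J$ are those of $\Pi'$ for the character $\psi(t\,\cdot)$ of $U(J)$. They vanish for $t\ne0$. So $U(J)$, and hence $\SL(J')$, acts trivially on $\Pi'$. This gives the action of $h(a)$.

Since $h(a)$ acts by a scalar, $E_{v\otimes e_2}$ acts on $\Pi_{U(I),\psi_{v_J}}$ in the same way as its conjugate $E_{av\otimes e_2}$. Letting $a\to0$, we see that it acts trivially. So the whole of $W(J)$ acts trivially, which proves the first assertion.
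\end{proof}

\begin{proposition}\label{local}
Let $V$ be non-split with $r\geq2$, and let $\Pi$ be irreducible and singular. Suppose that $\Pi_{W(J)}$ has an $\SL(J)$-quotient which is a constituent of the normalized principal series induced from a character $\alpha$, where $|\alpha|=|\cdot|^t$ and $-1<t<1$. Then $m$ is even and $\alpha=\chi_V\ne1$.
\end{proposition}

\begin{proof}
We replace $\Pi$ by an irreducible representation of $\GSpin(V)$ containing it. Its restriction is a sum of conjugates of $\Pi$, so it is still singular. Let $\chi_0$ be the character of the central $\GL_1$. We call $(\chi_1,\cdots,\chi_i)$ an \textit{exponent} if some $\chi_1\otimes\cdots\otimes\chi_i\otimes\Pi'$ is an irreducible subquotient of the normalized Jacquet module for the Levi subgroup $\GL_1^i\times\GSpin(V_i)$.

By Lemma \ref{singrep} (2) and (3), if a generic representation $\kappa$ of $\GL_2$ occurs in a normalized Jacquet module directly after $i-1$ characters, its central character satisfies
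\begin{equation}\label{central}
\omega_\kappa\,\chi_0^{-1}=\chi_V|\cdot|^{-(m-i+1)} .
\end{equation}
Indeed, the left hand side is the character of the coroot $h$. For $i=1$ the modulus of $P_J$ at $h(a)$ is $|a|^{4m-2}$, and in general $m$ is replaced by $m-i+1$.

\smallskip
\textit{Step 1. Every exponent of length $i\geq1$ extends to one of length $r$.}
Suppose $i<r$ and $\Pi'_{U(I)}=0$. As $\Pi'$ is singular, it has nonzero coinvariants for some isotropic $l\ne0$. By Lemma \ref{singrep} (3), we then have $\Pi'_{W(J)}\ne0$. This module is supercuspidal for $\GL_2$. So a supercuspidal $\kappa$ occurs after $\chi_1,\cdots,\chi_i$. The induced representation $\chi_i\times\kappa$ of $\GL_3$ is irreducible, so $\kappa$ also occurs directly after $\chi_1,\cdots,\chi_{i-1}$. These two occurrences contradict \eqref{central}.

\smallskip
\textit{Step 2. The shape of an exponent of length $r$.}
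Let $2b=2(m+1-r)$ be the dimension of the anisotropic kernel. Thus $b=1$ if $\chi_V\ne1$, and $b=2$ if $\chi_V=1$. Put $y_i=\chi_i^2\chi_0^{-1}|\cdot|^{m-i+1}$. Lemma \ref{singrep} (1) gives $\chi_r^2\chi_0^{-1}=|\cdot|^{-2b}$, that is, $y_r=|\cdot|^{-b}$. Each pair $(\chi_i,\chi_{i+1})$ comes either from a character of $\GL_2$ or from a generic representation. In the first case $y_{i+1}=y_i|\cdot|$. In the second case $y_iy_{i+1}=|\cdot|^{-1}$ by \eqref{central}. Hence $y_i=|\cdot|^{t_i}$ with integers $t_i$, where $t_r=-b$ and, for each $i<r$, one of the following holds:
\begin{align}
t_{i+1}&=t_i+1, & \chi_i/\chi_{i+1}&=|\cdot|^{-1}; \label{up}\\
t_{i+1}&=-t_i-1, & \chi_i/\chi_{i+1}&=\chi_V|\cdot|^{t_i}. \label{turn}
\end{align}
In particular $t_1\equiv b+r-1=m$ mod $2$.

By the assumption and Step 1, there is an exponent of length $r$ with $\chi_1/\chi_2=\alpha^{\pm1}$. Since $|t|<1$, it satisfies \eqref{turn} at $i=1$ with $t_1=0$. So $m$ is even and $\alpha=\chi_V$.

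\smallskip
\textit{Step 3. If $\chi_V=1$, no exponent of length $r$ has an entry $t_i=0$.}
Otherwise choose one with $i$ maximal and, subject to this, with $\sum_j|t_j|$ minimal. Since $t_r=-2$ and an entry $-1$ must be followed by $0$, we have $t_j\ne0,-1$ for all $j>i$. Hence
\[
(t_i,\cdots,t_{j+1})=(0,1,\cdots,s,-s-1)
\]
for some $j=i+s$ with $s\geq1$, and $\chi_j/\chi_{j+1}=|\cdot|^s$.

If $s\geq2$, then $\chi_j\times\chi_{j+1}$ is irreducible, so we may exchange these two characters. This replaces $(s,-s-1)$ by $(-s,s-1)$, contrary to minimality.

If $s=1$, then $(\chi_i,\chi_{i+1},\chi_{i+2})=(\chi,\chi|\cdot|,\chi)$ for some $\chi$. The irreducible representations of $\GL_3$ with this cuspidal support are the two representations $\chi\times\kappa$, where $\kappa$ is a constituent of $\chi\times\chi|\cdot|$ (\cite{Ze}). So the triple may be replaced by $(\chi,\chi,\chi|\cdot|)$ or by $(\chi|\cdot|,\chi,\chi)$. This replaces $(0,1,-2)$ by $(0,-1,0)$ or by $(2,-1,-2)$. The first contradicts the maximality of $i$. In the second, $-1$ is not followed by $0$. This proves Step 3, and hence $\chi_V\ne1$.
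\end{proof}

\subsection{Proof of Theorem \ref{obstruction}}
Let $\mathcal M\ne0$ be the union over all $\G$ of the spaces of modular forms of the given weight. By Lemma \ref{support} and $a(0)=0$, the lattice $L$ has Witt index $2$ and $\Phi_J$ is nonzero on $\mathcal M$ for some $J$. Every arithmetic subgroup of $\Spin(L_{\Q})$ is then a congruence subgroup (\cite{Ra}, \cite{PR}). So, by strong approximation, $\mathcal M$ is an admissible representation of the finite adelic points of $\Spin(L)$. It is semisimple by Theorem \ref{L2}.

The representation $\mathcal M$ is singular at every $p$. Indeed, $u\in U(I)_{\Q_p}$ multiplies $a(l)$ by $\psi_l(u)$, for a fixed $\psi$. If $l_0\in U(I)_{\Q_p}$ is non-isotropic, averaging against $\psi_{l_0}^{-1}$ over a large compact open subgroup keeps only the indices $p$-adically close to $l_0$. The result is zero by Lemma \ref{support}.

The map $\Phi_J$ is $W(J)$-invariant and $\SL(J)$-equivariant, first for rational points and then for finite adelic points by density. Hence there are an irreducible summand $\otimes_p\Pi_p$ of $\mathcal M$ and a unitary cuspidal representation $\pi$ of $\GL_2(\A)$ such that each $(\Pi_p)_{W(J)}$ maps onto a constituent of $\pi_p|_{\SL_2}$.

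If $\delta_L=1$, then $m$ is odd and $L$ is Hermitian by Lemma \ref{herm}. Otherwise let $E=\Q(\sqrt{\delta_L})$, with quadratic character $\eta$. At almost all inert primes, $\pi_p$ is unramified, unitary and generic, so Proposition \ref{local} applies. It shows that $m$ is even and $\pi_p\simeq\pi_p\otimes\eta_p$. By strong multiplicity one we have $\pi\simeq\pi\otimes\eta$, so $\pi$ is induced from a unitary Hecke character of $E$ (\cite{LL}). At every prime $p$ split in $E$, the representation $\pi_p$ is therefore a tempered principal series. Since $\eta_p=1$, Proposition \ref{local} forces $L_{\Q_p}$ to be split. By Lemma \ref{herm}, $L$ is Hermitian. \qed

\section{Lifting to definite orthogonal groups}\label{sec: lift}

Let $V$ be a definite Hermitian space of rank $r\geq1$ over an imaginary quadratic field $E$. Let $G=\SO(V)$ be the special orthogonal group of the underlying quadratic space of dimension $2r$, and let $H={\rm U}(V)\subset G$. In this section we prove the following, where $c(\cdot)$ denotes the Satake parameter in the standard representation.

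\begin{theorem}\label{lift}
For every $d\geq1$ there exist a unitary Hecke character $\theta$ of $E$ with $\theta(\bar z)=\theta(z)^{-1}$ and $\theta_\infty(z)=(z/|z|)^{2d+r-1}$, and an automorphic representation $\sigma$ of $G(\A)$ with $\sigma_\infty$ of highest weight $(d^r)_\pm$, such that
\[
c(\sigma_p)=c(\pi_p)\otimes{\rm diag}(p^{(r-1)/2},p^{(r-3)/2},\cdots,p^{-(r-1)/2})
\]
for almost all $p$. Here $\pi$ is the representation of $\GL_2(\A)$ induced from $\theta$.
\end{theorem}

Note that $\pi$ is cuspidal, self-dual and tempered, and has weight $2d+r$. Let $E^1$ be the norm one torus. For a character $\chi$ of $E^1(\A)/E^1(\Q)$ we write $\chi_E(z)=\chi(z/\bar z)$. If $r=1$, we have $G=E^1$, and we take $\sigma=\chi$ and $\theta=\chi_E$ with $\chi_\infty(u)=u^d$. From now on let $r\geq2$.

\subsection{Transfer factors}
Let $\eta$ be the quadratic character of $E$, and let $\omega$ be the automorphic character of $G(\A)$ obtained by composing $\eta$ with the spinor norm. It is trivial on $G(\R)$, and it corresponds to $\eta\colon W_{\Q}\to\{\pm1\}=Z(\hat G)$. We fix a Hecke character $\mu$ of $E$ with $\mu|_{\A^\times}=\eta^{r-1}$ and $\mu_\infty(z)=(z/|z|)^{r-1}$.

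The representation ${\rm St}\otimes\mu$ of the index $2$ subgroup $\GL_r(\C)\times W_E$ of ${}^LH$ is conjugate-orthogonal. So its induction to ${}^LH$ preserves a quadratic form for which the two summands are isotropic, and it has determinant $\eta^r$. This defines an embedding $\xi\colon{}^LH\to{}^LG$, which we take to be dual to $H\subset G$ on maximal tori. The element $s={\rm diag}(\sqrt{-1}\,1_r,-\sqrt{-1}\,1_r)$ has centralizer $\hat H$ in $\hat G$, and $s\xi s^{-1}=\eta\,\xi$. Thus the quasi-split form of $H$, together with $(s,\xi)$, is an endoscopic datum for $(G,\omega)$ in the sense of \cite{KS}, with trivial automorphism. The image under $\xi$ of the Satake parameters of $\chi\circ\det$ has the form required in Theorem \ref{lift}, with $\theta=\chi_E\mu$.

We call an element \textit{regular} if it has $2r$ distinct eigenvalues on the quadratic space $V$. We write $T_\delta$ for the centralizer of a regular element $\delta$, and $O_\gamma$ for orbital integrals on $H$. We put
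\[
O^\omega_\delta(f)=\int_{T_\delta\backslash G}f(g^{-1}\delta g)\,\omega(g)\,dg .
\]
A regular $\gamma\in H(\Q_v)$ determines a stable class in the quasi-split form, so the transfer factors $\Delta_v(\gamma,\delta)$ are defined for $\delta\in G(\Q_v)$. Functions $f^H_v$ and $f_v$ \textit{match} if
\[
\sum_{\gamma'}O_{\gamma'}(f^H_v)=\sum_\delta\Delta_v(\gamma,\delta)\,O^\omega_\delta(f_v)
\]
for all regular $\gamma\in H(\Q_v)$. Here $\gamma'$ runs over the conjugacy classes in the stable class of $\gamma$, and $\delta$ over the conjugacy classes of $G(\Q_v)$. We need three facts, which hold for a suitable normalization.

\begin{itemize}
\item[(T1)] $\Delta_v(\gamma,\delta)\ne0$ exactly when $\gamma$ and $\delta$ are conjugate in $G(\overline{\Q}_v)$. For finite $v$ it is locally constant on such pairs. For such a pair of rational elements, almost all factors are $1$ and $\prod_v\Delta_v(\gamma,\delta)=1$ (\cite{KS} \S4, \S5, \S7.3 and \cite{MW2} VI.3.6).
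\item[(T2)] For almost all $p$, every spherical function $f_p$ on $G(\Q_p)$ matches the spherical function $\xi^*f_p$ on $H(\Q_p)$. This is the fundamental lemma, proved in \cite{Ng} and \cite{Wa} for the unit and in \cite{LMW} in general.
\item[(T3)] If $t\in H(\R)$ has eigenvalues $t_1,\cdots,t_r$, then $\Delta_\infty(t,t)=C\prod_{i<j}(t_it_j-1)$ for a constant $C\ne0$.
\end{itemize}

The formula (T3) is read off from the definition (\cite{LS} \S3, \cite{KS} \S4), with $z/|z|$ as the $\chi$-data for the positive roots. The roots of $G$ outside $H$ are $(t_it_j)^{\pm1}$, so $\Delta_{II}\Delta_{IV}$ is a constant multiple of the product. The remaining factors give a constant times the character that compares the two embeddings of ${}^LT_t$ in ${}^LG$. On $\C^\times\subset W_{\R}$ these embeddings differ by the scalar $\mu_\infty(z)(z/|z|)^{1-r}=1$ of $\GL_r(\C)$, so this character is trivial.

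\subsection{Test functions}
Choose a prime $q$ inert in $E$ and a totally ramified extension of $\Q_q$ of degree $r$. Its compositum with $E_q$ carries Hermitian trace forms of both discriminants, so its norm one torus embeds in $H$ over $\Q_q$. By weak approximation, there is $\gamma_0\in H(\Q)$ such that $\Q_q[\gamma_0]$ is a field of degree $2r$. Let $F=\Q[\gamma_0]$, a CM field with real subfield $F^+$, and let $T=T_{\gamma_0}$ and $u_0=\det\gamma_0\in E^1(\Q)$.

Let $S\ni\infty,q$ be a finite set of places outside which all data are unramified, (T2) holds, $\mu_p(u_0)=1$, and the nonzero factors $\Delta_p(\gamma_0^{\pm1},\gamma_0)$ equal $1$. Note that $\gamma_0^{-1}$ is geometrically conjugate to $\gamma_0$ in $G$ exactly when $r$ is even.

Let $p\in S$ be finite. We have $T(\Q_p)=\prod_wT_w$, where $w$ runs over the places of $F^+$ above $p$. For signs $\epsilon=(\epsilon_w)$ we put $t^\epsilon=(t_w^{\epsilon_w})$. If $t$ is regular, the $t^\epsilon$ represent the stable classes of $H(\Q_p)$ which have the same characteristic polynomial over $\Q_p$ as $t$. We choose a compact open subgroup $B_p=\prod_wB_w$ of $T(\Q_p)$ and put $\Omega_p=\gamma_0B_p$. We take $B_p$ so small that
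\begin{itemize}
\item the elements of $\Omega_p$ are regular, with distinct characteristic polynomials;
\item $\Delta_p(t^\epsilon,t)$, $\mu_p(\det t^\epsilon)$ and the absolute Weyl discriminant $|D_H(t^\epsilon)|$ are constant on $\Omega_p$ for each $\epsilon$;
\item $\det B_p$ contains no root of unity other than $1$.
\end{itemize}
By the last condition, there is a character $\chi$ of $E^1(\A)/E^1(\Q)$, unramified outside $S$, with any prescribed restriction to $E^1(\R)\times\prod_{p\in S}\det B_p$. We choose $\chi$ so that $\chi_\infty(u)=u^d$ and $\chi_p^2$ is nontrivial on every $\det B_w$.

For finite $p\in S$, conjugation gives an open embedding of $(T(\Q_p)\backslash G(\Q_p))\times\Omega_p$ in $G(\Q_p)$. The same holds for $H$ and $\bigcup_\epsilon\Omega_p^\epsilon$. So there are functions $f_p$ and $f_p^H$, supported on the images, such that
\[
O^\omega_t(f_p)=\chi_p(\det t)^{-1},\qquad
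O_{t^\epsilon}(f^H_p)=\Delta_p(\gamma_0^\epsilon,\gamma_0)\,\chi_p(\det t)^{-1}
\]
for $t\in\Omega_p$. They match by construction.

At infinity, let $\Theta$ be the character of $G(\R)$ of highest weight $(t_1\cdots t_r)^d$. We put $f_\infty=\overline\Theta$ and $f^H_\infty=C\prod_{i<j}(t_it_j-1)\,\overline\Theta$. These match by (T3), with all measures of total mass $1$. For $p\notin S$, let $f_p$ be any spherical function, the unit for almost all $p$, and let $f_p^H=\xi^*f_p$. We put $f=\prod f_v$ and $f^H=\prod f^H_v$.

\subsection{Comparison of traces}
Both $G$ and $H$ are anisotropic. Let $R_G$ and $R_H$ be their representations on automorphic forms. We also write $\omega$ for the operator of multiplication by $\omega$.

\begin{lemma}\label{trace}
We have ${\rm tr}\,R_H(f^H)=e\cdot{\rm tr}(R_G(f)\circ\omega)$, where $e=1$ for $r$ odd and $e=2$ for $r$ even.
\end{lemma}

\begin{proof}
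Integrating the kernel over the diagonal gives
\[
{\rm tr}(R_G(f)\circ\omega)=\sum_\delta\Bigl(\int_{T_\delta(\Q)\backslash T_\delta(\A)}\omega\Bigr)O^\omega_\delta(f).
\]
Here $\delta$ runs over the classes of $G(\Q)$ which are conjugate in $G(\Q_q)$ to some $t\in\Omega_q$. For such $\delta$, the algebra $F_\delta=\Q[\delta]$ is a CM field of degree $2r$, and $T_\delta$ is its norm one torus. The spinor norm of $z/\bar z$ is $N_{F_\delta/\Q}(z)$. So the integral of $\omega$ vanishes unless $E$ embeds in $F_\delta$, in which case it is the volume.

Assume that $E$ embeds. One of the two embeddings corresponds to the inclusion $E_q\subset\Q_q[t]$. It gives a Hermitian structure on the quadratic space $V$. By Jacobson's theorem, a Hermitian space over $E$ is determined by its underlying quadratic space (\cite{Sc} Chapter 10, \S1). Hence some $\gamma\in H(\Q)$ has the same characteristic polynomial over $E_q$ as $t$. Then $\gamma$ is geometrically conjugate in $G$ to $t$, and so to $\delta$. The only other stable class of $H(\Q)$ that can have this property is that of $\gamma^{-1}$. Thus $\delta$ is related to exactly $e$ stable classes of $H(\Q)$.

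Now let $\gamma\in H(\Q)$ be any element for which $F_\gamma$ is a field of degree $2r$. By the choice of $f^H_q$, only such elements contribute to ${\rm tr}\,R_H(f^H)$. Over $\Q$ or $\Q_v$, the conjugacy classes in the stable class of $\gamma$ correspond to the elements $a$ of $(F_\gamma^+)^\times$, respectively $(F_\gamma^+\otimes\Q_v)^\times$, modulo norms from $F_\gamma$, for which the form $(ax,y)$ is isometric to $(x,y)$. By Jacobson's theorem the condition is the same for $G$ and for $H$. It says that $a$ is positive at the real places and that $N_{F_\gamma^+/\Q}(a)$ is a norm from $E$. The quadratic character of $F_\gamma/F_\gamma^+$ is $\eta\circ N_{F_\gamma^+/\Q}$. So, by class field theory, each adelic class in the stable class contains exactly one rational class, both in $G$ and in $H$. With (T1) we obtain
\[
\sum_{\gamma'}O_{\gamma'}(f^H)
=\prod_v\sum_{\gamma'_v}O_{\gamma'_v}(f^H_v)
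=\prod_v\sum_{\delta_v}\Delta_v(\gamma,\delta_v)O^\omega_{\delta_v}(f_v)
=\sum_\delta O^\omega_\delta(f),
\]
where the outer sums run over the rational classes of $H$ and of $G$ in the stable class of $\gamma$. We multiply by the volume of $T_\gamma(\Q)\backslash T_\gamma(\A)$ and sum over the stable classes $\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{lift}}
As $(f_p)_{p\notin S}$ varies, both sides of Lemma \ref{trace} are finite linear combinations of characters of the spherical Hecke algebra of $G$ outside $S$. Let $c$ be the character obtained from $\chi\circ\det$ through $\xi$. It suffices to show that $c$ has a nonzero coefficient on the side of $H$. Then $c$ occurs in the image of $R_G(f_\infty)$, which gives $\sigma$.

Let $\tau$ be an automorphic representation of $H(\A)$, unramified outside $S$, which gives $c$. At a split prime $p\notin S$, the Satake parameter of the unitary representation $\tau_p$ of $\GL_r(\Q_p)$ has an eigenvalue of absolute value $p^{\pm(r-1)/2}$. By the classification of the unitary dual \cite{Ta}, $\tau_p$ is a character. By strong approximation for ${\rm SU}(V)$, we have $\tau=\chi_1\circ\det$ for some $\chi_1$. The characters $\chi_{1,E}\,\mu$ and $\chi_E\mu$ induce the same representation of $W_{\Q}$. Hence $\chi_1$ is $\chi$ or $\chi'=(\chi\cdot\mu|_{E^1})^{-1}$. Each character occurs with multiplicity one.

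Put $A_v(\chi_1)=\int f^H_v\cdot(\chi_{1,v}\circ\det)$. For finite $p\in S$, the Weyl integration formula gives
\[
A_p(\chi_1)=\sum_\epsilon|D_H(\gamma_0^\epsilon)|\,\Delta_p(\gamma_0^\epsilon,\gamma_0)\int_{\Omega_p}\chi_p(\det t)^{-1}\chi_{1,p}(\det t^\epsilon)\,dt .
\]
Since $\chi_p^2$ is nontrivial on each $\det B_w$, only $\epsilon=(1,\cdots,1)$ contributes for $\chi$, and only $\epsilon=(-1,\cdots,-1)$ for $\chi'$. Hence, for finite $v\in S$,
\begin{equation}\label{ratio}
A_v(\chi)\ne0,\qquad
\frac{A_v(\chi')}{A_v(\chi)}=\mu_v(u_0)\,\frac{\Delta_v(\gamma_0^{-1},\gamma_0)}{\Delta_v(\gamma_0,\gamma_0)} .
\end{equation}
By the Weyl character formula, $\det^d$ occurs with coefficient $1$ in the virtual character $\prod_{i<j}(1-t_i^{-1}t_j^{-1})\,\Theta$ of $H(\R)$. So we also have $A_\infty(\chi)\ne0$.

If $r$ is odd, the ratio in \eqref{ratio} is zero, and the coefficient of $c$ is $\prod_{v\in S}A_v(\chi)\ne0$.

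Let $r$ be even. Then $t$ and $t^{-1}$ are conjugate in $G(\R)$. By (T3), replacing $t$ by $t^{-1}$ multiplies both $\Delta_\infty(t,t)$ and $f^H_\infty(t)$ by $(-1)^{r(r-1)/2}\mu_\infty(\det t)^{-1}$. Hence \eqref{ratio} holds also for $v=\infty$, both sides of the equality being $(-1)^{r(r-1)/2}$. By (T1) and the choice of $S$, the product of the ratios \eqref{ratio} over $v\in S$ is $1$. So $\chi$ and $\chi'$ have the same nonzero trace, and they cannot cancel. \qed

\section{Residues of Eisenstein series}\label{sec: Eis}

In this section we prove the converse of Theorem \ref{obstruction}. Let $L$ be Hermitian of signature $(2,2m)$ with $m\geq2$. The Hermitian space is isotropic, so $L_{\Q}=2U_{\Q}\oplus V$ with $V$ a definite Hermitian space of rank $m-1$. We choose an isotropic plane $J\subset2U_{\Q}$, so that $V(J)=V$. Let $\pi$ and $\sigma$ be given by Theorem \ref{lift}. Then $\pi$ has weight $2d+m-1$. Let $I(s)$ be the representation of $\SO(L)(\A)$ obtained from $\pi|\det|^s\otimes\sigma$ by normalized induction from $P_J$.

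\begin{theorem}\label{residue}
There is an irreducible automorphic representation $\Pi$ of $\SO(L)(\A)$ such that the constant term along $P_J$ embeds $\Pi$ in $I(-m/2)$, and $\Pi_\infty$ contains a holomorphic vector of weight $((d^m)_\pm,\,d+m-1)$. In particular, $M_{(d^m),\,d+m-1}(\G)\ne0$ for some $\G$.
\end{theorem}

\begin{proof}
For ${\rm Re}(s)>0$, the poles of the cuspidal Eisenstein series attached to $I(s)$ are simple and coincide with those of the intertwining operator $M(s)\colon I(s)\to I(-s)$. The residues are square integrable, and they are determined by their constant terms, which are the residues of $M(s)$ (\cite{MW1} IV.3.11).

Outside a large finite set $S$, the operator $M(s)$ acts on the spherical vector by
\[
\frac{L^S(s,\pi\times\sigma)\,L^S(2s,\omega_\pi)}{L^S(s+1,\pi\times\sigma)\,L^S(2s+1,\omega_\pi)}
=\frac{L^S(s+1-m/2,\pi\times\pi)\,L^S(2s,\omega_\pi)}{L^S(s+m/2,\pi\times\pi)\,L^S(2s+1,\omega_\pi)} .
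\]
At $s=m/2$ the first factor of the numerator has a pole, because $\pi$ is self-dual. The other three factors are absolutely convergent Euler products there. At the finite places of $S$ the local operators have no zero, as one sees from sections supported on the open cell. Finally, $I_\infty(m/2)$ is a standard module. So $M_\infty(s)$ is holomorphic at $m/2$, and its image is the unique irreducible submodule $X$ of $I_\infty(-m/2)$ (\cite{BW} Chapter IV). Therefore $M(s)$ has a pole at $m/2$. Let $\Pi$ be an irreducible summand of the space of residues. Then $\Pi_\infty\simeq X$.

It remains to find the holomorphic vector in $X$. Over $\SO^+(L_{\R})$ we have $I_\infty(-m/2)=Y^+\oplus Y^-$, where $Y^+$ is induced from the holomorphic and $Y^-$ from the antiholomorphic part of $\pi_\infty$. We realize the inducing representation of $Y^+$ in functions on $\SL(J_{\R})\times\SO(V_{\R})$, using an elliptic cusp form in $\pi$ and matrix coefficients of $\sigma_\infty$. Then $Y^+$ consists of left $W(J)_{\R}$-invariant functions on $\SO^+(L_{\R})$. A scalar $a>0$ of $\GL(J_{\R})$ acts on them from the left by $a^{2m-1}a^{-m}$. By Lemma \ref{inv}, $Y^+$ contains a holomorphic vector of weight $(\rho,k)$ if and only if
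\[
k+\rho_1=2d+m-1,\qquad k-\rho_1=m-1,
\]
and $(\rho_2,\cdots,\rho_m)$ is the highest weight of $\sigma_\infty^\vee$. There is exactly one such weight, and it is $((d^m)_\pm,\,d+m-1)$.

Let $X^+\subset Y^+$ be the submodule generated by these vectors, and $X^-\subset Y^-$ its conjugate under the other component of $\SO(L_{\R})$. Then $X\subset X^+\oplus X^-$. The weights of $\SO(2,\R)$ on $X^+$ and on $X^-$ have opposite signs, so $X\cap X^+\ne0$. A $K$-type of $X\cap X^+$ with $k$ minimal is killed by $\pp_-$, and so has the required weight. Since $\SO(L_{\Q})$ meets both components of $\SO(L_{\R})$, some automorphic form in $\Pi$ with this archimedean component is nonzero on $\SO^+(L_{\R})$.
\end{proof}

\section{Witt operators}\label{sec: Witt}

We return to an arbitrary $L$ of signature $(2,n)$ and an arbitrary $\lambda\ne1,\det$. We write $d=\lambda_1$ and $c=\crk(\lambda)$. In this section we restrict the forms of \S\ref{sec: Eis} from larger lattices. The use of rational translates to obtain a nonzero restriction is familiar from the cohomology of Shimura varieties (cf.~\cite{HL}).

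\subsection{Restriction}

\begin{lemma}\label{embed}
If $2m>n$, there is a negative-definite lattice $N$ of rank $2m-n$ such that $L'=L\oplus N$ is Hermitian.
\end{lemma}

\begin{proof}
First add any negative-definite lattice to reach a lattice $L''$ of rank $2m+1$. By adding a suitable $\langle-a\rangle$, we can give $\det L'$ any positive square class. If $m$ is odd, we make it a square. If $m$ is even, we choose it so that the finitely many primes at which $L''$ has Witt index $<m$ do not split in $\Q(\sqrt{-\det L'})$. At a split prime, $L'$ then has trivial discriminant and Witt index $\geq m$, so it is split. Now apply Lemma \ref{herm}.
\end{proof}

\begin{lemma}\label{branch}
If $m\geq n-c$, the restriction of $(d^m)_\pm$ from $\SO(2m)$ to $\SO(n)$ contains $\bar\lambda$ or $\bar\lambda^\dag$.
\end{lemma}

\begin{proof}
For $n\leq j\leq2m$, let $\rho^{(j)}$ consist of the first $[j/2]$ entries of $(d^{j-n},\bar\lambda)$. Consecutive weights interlace, so $\rho^{(j)}$ occurs in the restriction of $\rho^{(j+1)}$. We have $\rho^{(n)}=\bar\lambda$, and $\rho^{(2m)}=(d^m)_+$ because $2m-n+c\geq m$. For the other sign, conjugate by a reflection in ${\rm O}(n)$.
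\end{proof}

For given $m>n/2$, we take $L'=L\oplus N$ from Lemma \ref{embed} and the representation $\Pi$ of $\SO(L')(\A)$ from Theorem \ref{residue}. We use the same base point $o$ for $L$ and $L'$. Let $X_0\subset\Pi_\infty$ be the $K$-type of holomorphic vectors for $L'$, and $X^+$ the module it generates.

\begin{lemma}\label{restrict}
Let $\phi_\infty\in X^+$ be holomorphic of weight $(\rho,k)$ with respect to $L$, and let $0\ne\phi_p\in\Pi_p$ for one prime $p$. Then some $\phi\in\Pi$ with these two components restricts on $\SO^+(L_{\R})$ to a nonzero modular form $f$ of weight $(\rho,k)$. For an isotropic plane $J\subset L_{\Q}$, the form $\Phi_Jf$ is given by the restriction of the constant term of $\phi$ along the stabilizer of $J$ in $\SO(L')$.
\end{lemma}

\begin{proof}
By weak approximation at $\infty$ and $p$, a nonzero automorphic form cannot vanish on all adelic points whose components at $\infty$ and $p$ are trivial. After translating by such a point, we have $\phi(1)\ne0$. This proves the first assertion.

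The form $\Phi_Jf$ is the average of $f$ over $U(J)$, and this group is the same for $L$ and $L'$. The average of $\phi$ over $U(J)$ is already invariant under the Heisenberg group $W(J)$ of $L'$. Indeed, this holds for holomorphic vectors by \S\ref{ssec: cusp}, and hence for their derivatives.
\end{proof}

\begin{proposition}\label{exist}
If $k\geq k(\lambda)$ and $k>d+n/2-1$, then $M_{\lambda,k}(\G)\ne0$ for some $\G$.
\end{proposition}

\begin{proof}
Put $m=k-d+1$. The assumptions say that $m\geq n-c$ and $2m>n$. By Lemma \ref{branch}, $X_0$ contains a vector which is holomorphic of weight $(\bar\lambda,k)$ or $(\bar\lambda^\dag,k)$ with respect to $L$. Apply Lemma \ref{restrict}.
\end{proof}

\subsection{Cusp forms}

\begin{proposition}\label{cusp}
If $k\geq k(\lambda)+2$ or $k=n+d-1$, then $S_{\lambda,k}(\G)\ne0$ for some $\G$.
\end{proposition}

\begin{proof}
(1) Let $k\geq k(\lambda)+2$. We take $m=n-c+1$, so that $N$ has rank $\geq2$, and write $k=d+m-1+j$ with $j\geq1$. Let $R\simeq\SO(2,\R)$ be the rotation group of a plane in $N_{\R}$. The largest $R$-weight in $X_0$ is $d$. Its weight space is a representation $(d^{m-1})_\pm$ of $\SO(2m-2)$. By Lemma \ref{branch}, it contains a vector $x$ of $\SO(n)$-type $\bar\lambda$ or $\bar\lambda^\dag$.

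Let $Z$ be the root vector of $R$-weight $1$ in the space $\pp_+$ of $L'$. It commutes with $\SO(n)$. We have $Z^jx\ne0$, because $x$ is a lowest weight vector of positive weight for the $\mathfrak{sl}_2$ of this root. The vector $Z^jx$ has $R$-weight $d+j$, while the $R$-weights in degree $j-1$ of $X^+$ are at most $d+j-1$. The space $\pp_-$ of $L$ commutes with $R$ and lowers the degree, so it kills $Z^jx$. Lemma \ref{restrict} now gives a form $f\ne0$ of weight $(\lambda,k)$.

For each isotropic plane $J\subset L_{\Q}$, the constant term of $\phi$ lies in a conjugate of $I(-m/2)$. So the Casimir operator of $\SL(J_{\R})$ acts on $\Phi_Jf$ as on forms of weight $2d+m-1$. But $\Phi_Jf$ is holomorphic of weight $k+d=2d+m-1+j$. Hence $\Phi_Jf=0$, and $f$ is a cusp form.

\smallskip
(2) Let $k=n+d-1$. We take $m=n$, so that $N$ has rank $n$, and choose $\phi_\infty$ as in Proposition \ref{exist}. It remains to choose $\phi_p$.

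Since $\theta$ has infinite order, there is a large prime $p$, split in $E$, such that $\pi_p$ is induced from $(\alpha,\alpha^{-1})$ with $\alpha$ unramified and unitary and $\alpha^2\ne1$. In a split even orthogonal group, the representation induced from the character $\alpha\circ\det$ of the stabilizer of a maximal isotropic subspace is irreducible. Indeed, it is unitary, and by the geometric lemma $\alpha\circ\det$ occurs only once in its Jacquet module. Comparing Satake parameters, we see that both $\Pi_p$ and $\sigma_p$ are of this form. So they are spaces of sections of line bundles over one family of maximal isotropic subspaces $\Lambda$. We restrict them to $B=\SO(N_{\Q_p})$, which has supercuspidal representations.

As $L'_{\Q_p}$ is split, we have $L_{\Q_p}\simeq U_{\Q_p}\oplus N(-1)_{\Q_p}$. So both families in $L'_{\Q_p}$ contain a subspace $\Lambda$ with $\Lambda\cap N_{\Q_p}=0$. Such a $\Lambda$ projects onto $N_{\Q_p}$, and its stabilizer in $B$ is trivial. Hence $C_c^\infty(B)$ is a subquotient of $\Pi_p|_B$. By the Bernstein decomposition, the supercuspidal summand of $\Pi_p|_B$ is nonzero. We take $\phi_p$ in this summand.

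Now let $J\subset L_{\Q}$ be an isotropic plane. The orthogonal factor of its Levi subgroup in $\SO(L')$ is $\SO(V(J)\oplus N_{\Q})$, where $\dim V(J)=n-2$. A maximal isotropic subspace $\Lambda$ of this space over $\Q_p$ has dimension $n-1$, so $\Lambda\cap N_{\Q_p}\ne0$. The unipotent radical of the stabilizer of $\Lambda\cap N_{\Q_p}$ in $B$ fixes $\Lambda$ and acts trivially on the fiber over $\Lambda$. Thus evaluation at any $\Lambda$ factors through a proper Jacquet module of $B$, and the supercuspidal summand of $\sigma_p|_B$ is zero. For $g\in\SO^+(L_{\R})$, the constant term at $g$ is a $B$-equivariant map $\Pi\to\pi\otimes\sigma$, so it kills $\phi$. By Lemma \ref{restrict}, $f$ is a cusp form.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We have $k(\lambda)\geq d+n/2-1$, with equality exactly when $c=n/2$, that is, when $\lambda=(d^{n/2})$.

Clearly (2) implies (1). By Corollary \ref{vanish} and Theorem \ref{obstruction}, (1) implies (3). Finally, assume (3). If $k=d+n/2-1$, then $c=n/2$ and $L$ is Hermitian, and Theorem \ref{residue} gives a nonzero form. If $d+n/2-1<k<n+d-1$, Proposition \ref{exist} gives one. In both cases the form is square integrable by Theorem \ref{L2}. If $k\geq n+d-1$, then Proposition \ref{cusp} gives a nonzero cusp form, because $n+d\geq k(\lambda)+2$. Thus (3) implies (2). \qed

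\begin{thebibliography}{LMW}

\bibitem[An]{An} G.~W.~Anderson, \textit{Theta functions and holomorphic differential forms on compact quotients of bounded symmetric domains}. Duke Math. J. \textbf{50} (1983).

\bibitem[BW]{BW} A.~Borel, N.~Wallach, \textit{Continuous cohomology, discrete subgroups, and representations of reductive groups}. 2nd ed., AMS, 2000.

\bibitem[HL]{HL} M.~Harris, J.-S.~Li, \textit{A Lefschetz property for subvarieties of Shimura varieties}. J. Algebraic Geom. \textbf{7} (1998).

\bibitem[HM]{HM} S.~Horinaga, S.~Ma, \textit{Holomorphic differential forms on some orthogonal modular varieties}. arXiv:2606.31395.

\bibitem[Ho]{Ho} R.~Howe, \textit{Automorphic forms of low rank}. In: Lecture Notes in Math. \textbf{880}, Springer, 1981.

\bibitem[Ik]{Ik} T.~Ikeda, \textit{On the lifting of elliptic cusp forms to Siegel cusp forms of degree $2n$}. Ann. of Math. \textbf{154} (2001).

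\bibitem[Ka]{Ka} D.~Kazhdan, \textit{On lifting}. In: Lecture Notes in Math. \textbf{1041}, Springer, 1984.

\bibitem[KS]{KS} R.~Kottwitz, D.~Shelstad, \textit{Foundations of twisted endoscopy}. Ast\'erisque \textbf{255} (1999).

\bibitem[LL]{LL} J.-P.~Labesse, R.~P.~Langlands, \textit{$L$-indistinguishability for $SL(2)$}. Canad. J. Math. \textbf{31} (1979).

\bibitem[LS]{LS} R.~P.~Langlands, D.~Shelstad, \textit{On the definition of transfer factors}. Math. Ann. \textbf{278} (1987).

\bibitem[LMW]{LMW} B.~Lemaire, C.~M{\oe}glin, J.-L.~Waldspurger, \textit{Le lemme fondamental pour l'endoscopie tordue: r\'eduction aux \'el\'ements unit\'es}. Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018). arXiv:1506.03383.

\bibitem[Ma1]{Ma1} S.~Ma, \textit{Vector-valued orthogonal modular forms}. arXiv:2209.10135.

\bibitem[Ma2]{Ma2} S.~Ma, \textit{Square-integrability of holomorphic differential forms on locally symmetric varieties}. arXiv:2608.01551.

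\bibitem[MW1]{MW1} C.~M{\oe}glin, J.-L.~Waldspurger, \textit{Spectral decomposition and Eisenstein series}. Cambridge Univ. Press, 1995.

\bibitem[MW2]{MW2} C.~M{\oe}glin, J.-L.~Waldspurger, \textit{Stabilisation de la formule des traces tordue}. Progr. Math. \textbf{316}, \textbf{317}, Birkh\"auser, 2016.

\bibitem[Ng]{Ng} B.~C.~Ng\^o, \textit{Le lemme fondamental pour les alg\`ebres de Lie}. Publ. Math. IH\'ES \textbf{111} (2010).

\bibitem[PR]{PR} G.~Prasad, A.~Rapinchuk, \textit{Computation of the metaplectic kernel}. Publ. Math. IH\'ES \textbf{84} (1996).

\bibitem[Ra]{Ra} M.~S.~Raghunathan, \textit{On the congruence subgroup problem}. Publ. Math. IH\'ES \textbf{46} (1976).

\bibitem[Sc]{Sc} W.~Scharlau, \textit{Quadratic and Hermitian forms}. Springer, 1985.

\bibitem[Ta]{Ta} M.~Tadi\'c, \textit{Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case)}. Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{19} (1986).

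\bibitem[Wa]{Wa} J.-L.~Waldspurger, \textit{L'endoscopie tordue n'est pas si tordue}. Mem. Amer. Math. Soc. \textbf{194} (2008).

\bibitem[We1]{We1} R.~Weissauer, \textit{Vektorwertige Siegelsche Modulformen kleinen Gewichtes}. J. Reine Angew. Math. \textbf{343} (1983).

\bibitem[We2]{We2} R.~Weissauer, \textit{Stabile Modulformen und Eisensteinreihen}. Lecture Notes in Math. \textbf{1219}, Springer, 1986.

\bibitem[Ze]{Ze} A.~Zelevinsky, \textit{Induced representations of reductive $p$-adic groups II}. Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{13} (1980).

\end{thebibliography}

\end{document}
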